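\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Prime restricted enveloping algebras]{Prime and semiprime
restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the restricted enveloping algebra of a restricted
Lie algebra over a perfect field is semiprime and when it is prime.
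There is no restriction on the dimension or on the characteristic $p>0$.
Semiprimeness is decided by an explicit subalgebra attached to each
element with $x^{[p]}=0$. Primeness depends, in addition, on algebraic
cycles in the variety of toral elements. These are the Lie counterparts
of the theorems of Passman and Connell on group algebras.
\end{abstract}

\maketitle

Let $L$ be a restricted Lie algebra of arbitrary dimension over a field
$\KK$ of characteristic $p>0$ and $u(L)$ be its restricted enveloping
algebra. The ring theory of $u(L)$ is modeled on that of a group algebra
$\KK G$. Two basic theorems about $\KK G$ involve the subgroup $\Delta(G)$
of elements with finitely many conjugates. The group algebra is semiprime
if and only if $\Delta(G)$ has no elements of order $p$
(Passman \cite{pas}), and it is prime if and only if $\Delta(G)$ is
torsion-free (Connell \cite{con}).

The problem of finding such criteria for $u(L)$ goes back to Bergen and
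Passman \cite{bp1,bp2,bp3}. They introduced the ideal
$$\Delta=\Delta(L)=\{x\in L\mid \dim\,[x,L]<\infty\}$$
and showed that it controls both properties. In particular, $u(L)$ is
prime if $\Delta=0$. The finite dimensional case is covered by a theorem
of Hochschild \cite{hoc}. For superalgebras, Bergen \cite{ber} found
necessary conditions in the restricted case, and Bell \cite{bel} found a
sufficient condition in the ordinary case. As far as we know, no necessary
and sufficient condition on $L$ has been available, even when the center
of $L$ has finite codimension. The literal translations of the theorems on
groups are false. An algebra $L$ without non-zero finite dimensional
restricted ideals may have $u(L)$ not semiprime, or semiprime but not prime.

In this paper we solve the problem over perfect fields. The ideal $\Delta$
is a union of restricted ideals $N$, each containing a central free abelian
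restricted subalgebra $A$ of finite rank and finite codimension. To an
element $x\in N$ with $x^{[p]}=0$ we attach a restricted subalgebra
$K_x\subseteq N$, given by explicit generators. Suppose that $\KK$ is
algebraically closed. We prove that $u(L)$ is semiprime if and only if each
$A$ has a character that is non-zero on $A\cap K_x$ for all such $x\neq0$
(Theorem~\ref{semiprime}). It is prime if and only if, in addition, every
cycle on the variety of non-zero toral elements of $N$ becomes trivial in
the finite dimensional algebras obtained by pushing $N$ out along the
characters of $A$ (Theorem~\ref{prime}).

Section 1 reduces the problem to the ideals $N$. Sections 2 and 3 are
independent of each other and treat nilpotent and toral elements. The two
main theorems are proved in Section 4. Section 5 contains examples and the
passage to perfect fields.

Here is an outline of the arguments. The algebra $u(N)$ is a family of
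finite dimensional algebras $u_\lambda$, parametrized by the characters
$\lambda$ of $A$. It is semiprime exactly when it has finite global
dimension near a general $\lambda$. By the theory of support varieties
\cite{fp}, this amounts to the solvability of $[x,y]=1$ in $u_\lambda$ for
every $x\neq0$ with $x^{[p]}=0$. For reductive Lie algebras such questions
are answered by the stabilizer of the $p$-character (Premet \cite{pre}; see
also \cite{ps}). For a general $p$-map that stabilizer can be misleading,
even in dimension less than $p$ \cite{shi}. We show that $K_x$ is the exact
substitute. The proof discards the non-trivial Jordan blocks of $\ad x$, a
device familiar from tensor categories in characteristic $p$ (cf.\ \cite{eti}).

To count minimal primes, we regard $u(N)$-modules as representations of a
family of infinitesimal group schemes, using the central extensions of
Mirkovi\'c and Rumynin \cite{mr}. A theorem of Vezzosi and Vistoli \cite{vv}
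turns the count into a question about an Artin--Schreier cover. Only the
locus where the cover splits contributes, and this locus is the variety of
toral elements of $N$. The outcome is a Lie analogue of Moody's induction
theorem \cite{moo}.

\subsection{Notational conventions}
The field $\KK$ is algebraically closed, except in \ref{perfect}. Its prime
field is $\FF_p$. We fix a primitive $p$-th root of unity $\zeta\in\CC$.

\subsubsection{Enveloping algebras}
We write $U(L)$ for the universal enveloping algebra and put
$\xi(y)=y^p-y^{[p]}\in U(L)$ for $y\in L$. The map $\xi$ is $p$-semilinear
with central values. For a vector space $V$, let $s(V)=S(V)/(v^p\mid v\in V)$.
Thus, $\gr u(L)=s(L)$.

If $N$ is a restricted ideal of $L$ then $L$ acts on $u(N)$ by derivations.
We call $u(N)$ {\em $L$-semiprime} if it has no non-zero nilpotent
$L$-stable ideal, and {\em $L$-prime} if the product of any two non-zero
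$L$-stable ideals is non-zero.

\subsubsection{Characters}
An abelian restricted Lie algebra $A$ is {\em free of rank $r$} if it has a
basis $a_i^{[p]^j}$ with $1\le i\le r$ and $j\ge0$. Then
$u(A)=\KK[a_1,\dots,a_r]$, and $A$ is the space of additive polynomials.
A {\em character} of $A$ is a linear form $\lambda$ such that
$\lambda(a^{[p]})=\lambda(a)^p$. Characters are the closed points of
$\Spec u(A)={\mathbb G}_a^r$. The maximal ideal of $\lambda$ is $\fm_\lambda$.

\subsubsection{Free operators} \label{free}
An operator $D$ with $D^p=0$ {\em acts freely} on a vector space if the
space is a free $\KK[D]/(D^p)$-module, that is, if
$\ker D=\operatorname{im}D^{p-1}$. Free modules are injective, and modules
of finite flat dimension are free. If two terms of a short exact sequence
are free then so is the third. The tensor product of a free module with any
module is free. If $[D,Y]=1$ for some operator $Y$ then $D$ acts freely, since
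$$\sum_{i=0}^{p-1}D^iY^{p-1}D^{p-1-i}=(\ad D)^{p-1}(Y^{p-1})=-1.$$

\subsubsection{Grothendieck groups}
We use $G_0$ for finitely generated modules and coherent sheaves, $K_0$ for
vector bundles, and $CH$ for cycles of all dimensions modulo rational
equivalence. A subscript $\QQ$ or $\CC$ indicates the coefficients.

\section{The delta ideal}

\subsection{$\Delta$-pairs}

\subsubsection{Definition}
A {\em $\Delta$-pair} $(N,A)$ of $L$ consists of a restricted ideal $N$ and a
restricted subalgebra $A\subseteq N$, central in $L$ and free of finite rank,
such that
$$\dim N/A<\infty,\qquad A\cap[N,L]=0.$$
These conditions force $\dim\,[N,L]<\infty$, so that $N\subseteq\Delta$.

\subsubsection{Lemma} \label{pairs}
Every finite subset of $\Delta$ lies in $N$ for some $\Delta$-pair $(N,A)$.

\subsubsection{Proof}
The centralizer of $x\in\Delta$ is a restricted subalgebra of finite
codimension. By the PBW theorem, the Lie ideal generated by $x$ is finite
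dimensional. Hence our subset lies in a finite dimensional Lie ideal $I$.
Let $e_i$ be a basis of $I$. The span $N$ of all $e_i^{[p]^j}$ is a
restricted ideal with $[N,L]\subseteq I$.

Since $\ad e_i$ has finite rank, some non-zero $p$-polynomial takes a
central value $z_i$ at $e_i$. The $z_i$ generate a central restricted
subalgebra of finite codimension in $N$. It is a finitely generated module
over the skew polynomial ring generated by the $p$-map. This ring is a
principal ideal domain, so the module has a free submodule $A_0$ of finite
codimension. The subalgebras $A_0^{[p]^m}$ are also free of finite
codimension, and their intersection is zero. One of them meets $I$
trivially, and we take it for $A$. $\Box$

\subsubsection{The structure of a pair} \label{structure}
Given a $\Delta$-pair, choose a complement $\fl$ to $A$ in $N$ that contains
$[N,L]$. It is a Lie ideal of $L$. We give it the $p$-map of $N/A$, written
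$l\mapsto l^{(p)}$. Then
\begin{equation}
(l+a)^{[p]}=l^{(p)}+\varphi(l)+a^{[p]},\qquad l\in\fl,\ a\in A, \label{pmap}
\end{equation}
for a $p$-semilinear map $\varphi:\fl\to A$.

Let $A_m$ be the span of all $a_i^{[p]^j}$ with $j\le m$, where $m$ is so
large that $\varphi(\fl)\subseteq A_m$. By (\ref{pmap}), the sets
$$\NN(N)=\{x\in N\mid x^{[p]}=0\},\qquad \TT(N)=\{t\in N\mid t^{[p]}=t\}$$
lie in $\fl\oplus A_m$, also after any extension of the ground field. Thus,
they are affine varieties. The map $a\mapsto a-a^{[p]}$ is triangular in the
given basis, so it is a closed embedding $A_m\to A_{m+1}$. Therefore, the
projection $\TT(N)\to\TT(\fl)$ is a closed embedding.

The algebra $u(N)$ is free of finite rank over $u(A)$. In particular, it is
Noetherian. We put
$$u_\lambda=u(N)/\fm_\lambda u(N),\qquad
Q=u(N)\otimes_{u(A)}\operatorname{Frac}u(A).$$
The maximal ideals of the Artinian ring $Q$ contract to pairwise
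incomparable primes of $u(N)$ with nilpotent intersection. These are
therefore the minimal primes of $u(N)$.

\subsection{Reduction to a pair}
The control by $\Delta$ is due to Bergen and Passman \cite{bp1,bp2}. We
include a proof of the form of it that we need.

\subsubsection{Proposition} \label{control}
The algebra $u(L)$ is prime (semiprime) if and only if $u(N)$ is $L$-prime
($L$-semiprime) for every $\Delta$-pair $(N,A)$.

\subsubsection{Proof}
An $L$-stable ideal $I$ of $u(N)$ satisfies $Iu(L)=u(L)I$. This gives the
``only if'' part.

For the converse, let $h\cdot y$ denote the adjoint action of $u(L)$ on $L$.
The elements that act with finite rank form an ideal $\mathcal F$, and
${\mathcal F}\cap L=\Delta$. For a linear form $f$ on $u(L)$ vanishing on
$\mathcal F$, define
$$T_f(a)=\sum f(a_{(1)})a_{(2)},$$
where $\sum a_{(1)}\otimes a_{(2)}$ is the coproduct of $a$. The operators
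$T_f$ are left $u(\Delta)$-linear. Let $\mathcal A$ be the unital algebra
they generate.

{\em Step 1: a non-zero $\mathcal A$-stable subspace meets $u(\Delta)$.}
Choose an ordered basis $e_i$ of a complement to $\Delta$ in $L$. Take a
non-zero element $a=\sum c_\alpha e^\alpha$ of the subspace, where
$c_\alpha\in u(\Delta)$ and $0\le\alpha_i<p$, of the least degree $d$ in the
$e_i$. If $d>0$, pick $\alpha$ and $i$ with $|\alpha|=d$, $c_\alpha\neq0$,
and $\alpha_i>0$. There is a form $f$ as above with $f(e_j)=\delta_{ij}$.
The element $T_f(a)-f(1)a$ has degree less than $d$, and one of its
coefficients is $\alpha_ic_\alpha\neq0$. Hence $d=0$.

{\em Step 2: the left annihilator $I$ of an ideal $J$ is $\mathcal A$-stable.}
Let $a\in I$ and $b\in J$. Write
$\sum a_{(1)}\otimes a_{(2)}b=\sum_j h_j\otimes c_j$, where the $c_j$ form a
basis of a finite dimensional space $C$. For each $y\in L$,
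$$0=ayb=\sum (a_{(1)}\cdot y)a_{(2)}b=\sum_j(h_j\cdot y)c_j .$$
Decompose $L=L'\oplus L''$ with $\dim L''<\infty$ and $\gr C\subseteq s(L'')$.
Leading terms show that the multiplication $L\otimes C\to u(L)$ is injective
on $L'\otimes C$. Thus, its kernel is finite dimensional, and all $h_j$ lie
in $\mathcal F$. It follows that $T_f(a)b=\sum_j f(h_j)c_j=0$.

{\em Step 3.} If $u(L)$ is not prime, we can take both $J$ and $I$ non-zero.
By Steps 1 and 2, $I\cap u(\Delta)\neq0$, and there is a non-zero
$b\in{\mathcal A}J\cap u(\Delta)$. Left linearity gives
$(I\cap u(\Delta))b=0$. Lemma~\ref{pairs} provides a pair such that
$b\in u(N)$ and $I_1=I\cap u(N)\neq0$. Both $I_1$ and its right annihilator
$J_1$ in $u(N)$ are $L$-stable ideals, and $b\in J_1$. So $u(N)$ is not
$L$-prime.

If $u(L)$ is not semiprime, we can take $J^2=0$. Then
${\mathcal A}J\subseteq I$, so $b\in I_1\cap J_1$. This intersection is a
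non-zero $L$-stable ideal with zero square. $\Box$

\subsubsection{}
Fix a pair $(N,A)$. The image $\fd$ of $L$ in $\operatorname{Der}N$ is a
restricted Lie algebra. It is finite dimensional because it embeds in
$\Hom(N/A,[N,L])$. The action of $L$ on $u(N)$ factors through $u(\fd)$.

\subsubsection{Lemma} \label{unique}
The algebra $u(N)$ is $L$-prime if and only if it is $L$-semiprime and has
exactly one minimal prime.

\subsubsection{Proof}
Let $P_1,\dots,P_s$ be the minimal primes. If $s=1$ and $IJ=0$ then $I$ or
$J$ lies in the nilpotent ideal $P_1$. This proves the ``if'' part.

Conversely, let $P_i^\circ=\{a\mid u(\fd)a\subseteq P_i\}$ be the largest
$L$-stable ideal in $P_i$. By the Leibniz rule, $P_i^\circ\supseteq P_i^n$
for $n>(p-1)\dim\fd$. The product of all $P_i^\circ$ is nilpotent. If $u(N)$
is $L$-prime then some $P_i^\circ$ is zero. Hence $P_i$ is nilpotent and
$s=1$. $\Box$

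\subsubsection{Absorbing the action} \label{absorb}
Let $\widehat\fd$ be the restricted Lie subalgebra of $U(\fd)$ generated by
$\fd$. By the PBW theorem, $u(\widehat\fd)=U(\fd)$ and
$\widehat\fd=\fd\oplus A''$, where $A''$ is freely generated by the values of
$\xi$ on a basis of $\fd$. Let $\widehat\fd$ act on $N$ through
$\widehat\fd/A''=\fd$, and put
$$L'=N\rtimes\widehat\fd,\qquad A'=A\oplus A''.$$
Since $[L',L']\subseteq[N,L]\oplus\fd$, we get a $\Delta$-pair $(L',A')$ of
$L'$. The algebras $L$ and $L'$ induce the same set of derivations of $N$.
Moreover, $\NN(L')=\NN(N)$ because $U(\fd)$ is a domain.

\subsubsection{Lemma} \label{smash}
The algebra $u(N)$ is $L$-semiprime if and only if $u(L')$ is semiprime.

\subsubsection{Proof}
A nilpotent $L$-stable ideal of $u(N)$ generates a nilpotent ideal of
$u(L')=u(N)\# U(\fd)$. Conversely, let $J\neq0$ be a nilpotent ideal of
$u(L')$. Filter by the degree in $\fd$. Then $\gr J$ is a non-zero nilpotent
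ideal of the polynomial ring $u(N)\otimes S(\fd)$, stable under the diagonal
action of $\fd$. Let $I$ be the span of all $(1\otimes f)(z)$ with
$z\in\gr J$ and $f\in S(\fd)^\ast$. It is a non-zero ideal of $u(N)$. It is
stable under $d\in\fd$ since
$$d\big((1\otimes f)(z)\big)=(1\otimes f)(dz)-(1\otimes fd)(z).$$
For any prime $P$ of $u(N)$, the ideal $P\otimes S(\fd)$ is prime and
contains $\gr J$. Thus, $I$ lies in every prime of the Noetherian ring
$u(N)$ and is nilpotent. $\Box$

\section{Nilpotent elements}

\subsection{The subalgebra $K_x$}
Let $(N,A)$ be a $\Delta$-pair of $L$, and let $x\in\NN(N)$. We write
$D=\ad x$. Since $x^p=\xi(x)$ is central in $U(L)$, we have $D^p=0$ on $U(L)$.

\subsubsection{Definition} \label{Kx}
For $y\in L$, consider the polynomial
$$x_y(s)=\sum_{i=0}^{p-1}\frac{s^i}{i!}(\ad y)^i(x)\in N\otimes\KK[s].$$
Let $P_x(y)\in N$ be the coefficient of $s^p$ in $x_y(s)^{[p]}$. We define
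$K_x$ as the restricted subalgebra of $N$ generated by all $P_x(y)$,
$y\in L$, and by the space
$$B_x=\{z\in[x,L]\mid [x,z]=0\}.$$
Given a character $\lambda$ of $A$, we call $x\in\NN(N)$
{\em $\lambda$-singular} if
$$\lambda(A\cap K_x)=0.$$

For instance, if $p=2$ then $P_x(y)=[x,y]^{[2]}$, and $K_x$ is the restricted
subalgebra generated by $[x,L]$.

\subsubsection{Lemma} \label{identity}
For each $y\in L$ there is $w\in U(L)$ such that
$$P_x(y)=\xi(Dy)-D^{p-1}(w).$$
In particular, $K_x$ commutes with $x$.

\subsubsection{Proof}
We compute in $U(L)[s]/(s^{p+1})$. Put $g=\sum_{i<p}s^iy^i/i!$. The usual
identities for the exponential hold modulo $s^p$. Hence
$gxg^{-1}=x_y(s)+s^pw$ for some $w\in U(L)$. As $x^p$ is central,
$$x^p=(gxg^{-1})^p=x_y(s)^p+s^p\sum_{i=0}^{p-1}x^iwx^{p-1-i}
=x_y(s)^p+s^pD^{p-1}(w).$$
On the other hand, the semilinearity of $\xi$ gives
$$x_y(s)^p-x_y(s)^{[p]}=\xi(x)+s^p\xi([y,x])=x^p-s^p\xi(Dy).$$
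Comparing the two formulas, we get
$x_y(s)^{[p]}=s^p\big(\xi(Dy)-D^{p-1}(w)\big)$. $\Box$

\subsection{Symmetric powers of a Jordan block}
The following lemma is an infinitesimal version of a computation of
Almkvist and Fossum \cite{af} for the cyclic group of order $p$.

\subsubsection{Lemma} \label{jordan}
Let $1\le m\le p$, and let $J$ have a basis $v,Dv,\dots,D^{m-1}v$, where
$D^mv=0$. Extend $D$ to a derivation of the graded algebra $T_m=S(J)/(v^p)$.
Then $D$ acts freely on the component $T_m^n$ for every $n\ge p$.

\subsubsection{Proof}
For $m\ge2$, multiplication by $D^{m-1}v$ gives exact sequences of modules
\begin{equation}
0\to T_m^{n-1}\to T_m^n\to T_{m-1}^n\to0. \label{seq}
\end{equation}
If $m=p$ and $0<n<p$ then $T_m^n=S^n(J)$ is a direct summand of the free
module $J^{\otimes n}$. By (\ref{seq}) and descending induction on $m$, the
module $T_m^n$ is free for $p-m<n<p$. In particular, $T_m^{p-1}$ is free for
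all $m\ge2$. Also $T_1^n=0$ for $n\ge p$. Now (\ref{seq}) proves the lemma by
ascending induction on $m$ and $n$. $\Box$

\subsection{The equation $[x,y]=1$}
Until the end of Section 2, we assume that $(L,A)$ is a $\Delta$-pair of
$L$. Thus, $N=L$ in the notation of \ref{structure}.

\subsubsection{Proposition} \label{weyl}
The following conditions on $x\in\NN(L)$ and a character $\lambda$ are
equivalent.
\begin{enumerate}
\item The element $x$ is not $\lambda$-singular.
\item There is $y\in u_\lambda$ with $[x,y]=1$.
\item The element $x$ acts freely on every $u_\lambda$-module.
\item The operator $D=\ad x$ acts freely on $u_\lambda$.
\end{enumerate}

\subsubsection{Proof}
$(1)\Rightarrow(2)$. The subspace $\ker D\cap\operatorname{im}D$ of $u(L)$ is
closed under multiplication. It contains $B_x$ and, by Lemma~\ref{identity},
all $P_x(y)$. Hence it contains $K_x$. An element $a\in A\cap K_x$ with
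$\lambda(a)\neq0$ becomes a non-zero scalar in $u_\lambda$.

$(2)\Rightarrow(3)$ is explained in \ref{free}.

$(3)\Rightarrow(4)$. The composition factors of the bimodule $u_\lambda$ have
the form $M\otimes M'^\ast$ with simple modules $M$ and $M'$. The operator
$D$ acts freely on each of them.

$(4)\Rightarrow(1)$. Suppose that (4) holds and $x$ is $\lambda$-singular.
We obtain a contradiction in four steps.

{\em Step 1: an intermediate algebra.}
Decomposing $\fl$ into Jordan blocks, we write
$$L=L_0\oplus J_1\oplus\dots\oplus J_n,$$
where $A\subseteq L_0$, $DL_0=0$, and $J_i$ is a block of size $m_i\ge2$
generated by $v_i$. The centralizer of $x$ in $L$ is $C=L_0\oplus B_x$. Let
$V$ be the span of $L_0$ and all $v_i$, so that $L=V\oplus DL$. Define
$$R=U(L)/(\xi(v)\mid v\in V).$$
By the PBW theorem,
$$\gr R=s(L_0)\otimes T_{m_1}\otimes\dots\otimes T_{m_n},$$
and $R$ is a finite module over the central subalgebra $O$ generated by $A$
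and $\xi(DL)$. Let $\fm$ be the ideal of $O$ generated by $\xi(DL)$ and all
$a-\lambda(a)$ with $a\in A$. Then $R/\fm R=u_\lambda$.

{\em Step 2: some element $g\in1+\fm$ lies in $DR$.}
By (4), there is $e\in D^{p-1}R$ with $1-e\in\fm R$. The Cayley--Hamilton
theorem, applied to multiplication by $1-e$, gives a relation
$$(1-e)^k+c_1(1-e)^{k-1}+\dots+c_k=0,\qquad c_i\in\fm.$$
Hence $g=1+c_1+\dots+c_k$ belongs to $eO[e]$. Since $D$ annihilates $O[e]$,
we have $eO[e]\subseteq DR$.

{\em Step 3: the ordered monomials with exponents less than $p$ in a basis
of $L_0$ are linearly independent modulo $DR$.}
Consider the submodule
$$W=s(L_0)\otimes S^{<p}(J_1)\otimes\dots\otimes S^{<p}(J_n)$$
of $\gr R$. Map $s(L_0)$ to $R$ by ordered monomials, map each $S^{<p}(J_i)$
to $R$ by symmetrization, and multiply the images in the given order. This
defines a filtered map $\sigma:W\to R$. It commutes with $D$, and
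$\gr\sigma$ is the inclusion.

The quotient $(\gr R)/W$ is a direct sum of tensor products, each of which
has a factor $T_{m_i}^j$ with $j\ge p$. By Lemma~\ref{jordan}, it is free in
every degree. Hence $R/\sigma W$ is free, and $\sigma W$ is a direct summand
of the $\KK[D]$-module $R$. The trivial module $s(L_0)$ is a direct summand
of $W$. The resulting projection $R\to s(L_0)$ commutes with $D$, so it
annihilates $DR$. This proves the claim.

{\em Step 4: a character that does not vanish on $g$.}
Let $R^D$ be the kernel of $D$ on $R$. Its subspace $R^D\cap DR$ is an
ideal. We form the algebra
$$\Phi=R^D/(R^D\cap DR)$$
and denote images in $\Phi$ by bars. The Lie homomorphism $C\to\Phi$
annihilates $B_x$ and is injective on $L_0$ by Step 3. Its image $\fc$ is
closed under $p$-th powers, because $z^p=z^{[p]}\in C$ holds in $R$ for
$z\in L_0$. So $\fc$ is a restricted Lie subalgebra of $\Phi$. Step 3 says
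that the natural map $u(\fc)\to\Phi$ is injective.

Since $B_x\subseteq K_x\subseteq C$, we have $K_x=(K_x\cap L_0)\oplus B_x$.
It follows that $\bar K_x$ is a restricted subalgebra of $\fc$. Also
$\bar A\cong A$ is a central restricted subalgebra, and $\bar A\cap\bar K_x$
is the image of $A\cap K_x$. As $x$ is $\lambda$-singular, there is a linear
form $\mu$ on $\bar A+\bar K_x$ equal to $\lambda$ on $\bar A$ and to zero on
$\bar K_x$. It annihilates commutators and preserves $p$-th powers. Hence it
extends to a homomorphism
$$\mu:u(\bar A+\bar K_x)\to\KK,$$
defined on a subalgebra of $\Phi$. By Lemma~\ref{identity},
$\overline{\xi(Dy)}=\overline{P_x(y)}\in\bar K_x$ for all $y\in L$. Thus, this
subalgebra contains $\bar O$, and $\mu(\bar\fm)=0$. We conclude that
$\mu(\bar g)=1$. But $\bar g=0$ by Step 2. $\Box$

\subsection{Algebras with center of finite codimension}

\subsubsection{} \label{support}
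We use the following projectivity test of Friedlander and Parshall
\cite{fp}; see also \cite{sfb}. A finite dimensional restricted module over a
finite dimensional restricted Lie algebra $\g$ is projective if every
non-zero $z\in\g$ with $z^{[p]}=0$ acts freely on it.

\subsubsection{Theorem} \label{central}
Let $(L,A)$ be a $\Delta$-pair of $L$. The algebra $u(L)$ is semiprime if and
only if, for some character $\lambda$ of $A$, zero is the only
$\lambda$-singular element of $\NN(L)$.

\subsubsection{Proof}
Let us call such a character {\em good}.

Assume that $u(L)$ is semiprime. Then $Q$ is semisimple. The center $Z$ of
$u(L)$ is finite over $u(A)$. At the points of $\Spec Z$ over the generic
point of $\Spec u(A)$, the ring $Z$ is regular and $u(L)$ is Azumaya over it.
Both conditions are open. So there is a non-zero $f\in u(A)$ such that
$u(L)[f^{-1}]$ is an Azumaya algebra over a regular affine algebra. In
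particular, it has finite global dimension. For $0\neq x\in\NN(L)$, the
algebra $u(L)[f^{-1}]$ is flat over $u(L)$, which is free over
$\KK[x]/(x^p)$. Hence every $u(L)[f^{-1}]$-module has finite flat dimension
over $\KK[x]/(x^p)$, and $x$ acts freely on it. By Proposition~\ref{weyl},
any $\lambda$ with $f(\lambda)\neq0$ is good.

Conversely, assume that a good character exists. By condition (4) of
Proposition~\ref{weyl}, $x$ is $\lambda$-singular if and only if
$(\ad x)^{p-1}$ has rank less than $p^{-1}\dim u_\lambda$ on $u_\lambda$.
This is a closed condition on the product of $\Spec u(A)$ and the
projectivization of the cone $\NN(L)$. Therefore, good characters form a
non-empty open set. Let $\fn$ be the largest nilpotent ideal of $u(L)$. We
choose a good $\lambda$ at which the $u(A)$-module $u(L)/\fn$ is locally free.

Let $\fm'$ be the ideal of $u(A)$ generated by all $(a-\lambda(a))^p$, and put
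$$\Lambda=u(L)/\fm'u(L),\qquad M=\Lambda/\fn\Lambda,\qquad \g=L/A^{[p]}.$$
The module $M$ is free over $u(A)/\fm'$. The subalgebra $A^{[p]}$ acts on
every $\Lambda$-module by the character $\lambda$. Thus, for a finite
dimensional $\Lambda$-module $X$, the space $\Hom_\KK(M,X)$ is a restricted
$\g$-module. We claim that it is projective.

A non-zero $z\in\g$ with $z^{[p]}=0$ is the image of $x+a$ for some
$x\in\NN(L)$ and $a\in A$. The element $z'=x+a-\lambda(a)$ has zero $p$-th
power in $\Lambda$, and $z$ acts on $\Hom_\KK(M,X)$ by the commutator with
$z'$. By \ref{support}, it is enough to check that $z'$ acts freely on $M$.
If $x\neq0$ then $z'$ acts as $x$ on the $u_\lambda$-modules
$\fm_\lambda^iM/\fm_\lambda^{i+1}M$. This action is free because $\lambda$ is
good. If $x=0$ then $a\notin A^{[p]}$, so
$z'\in\fm_\lambda\setminus\fm_\lambda^2$. Such an element acts freely on the
truncated polynomial ring $u(A)/\fm'$, hence on $M$. The claim follows.

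A short exact sequence of projective modules splits. So the functor
$$X\mapsto\Hom_\Lambda(M,X)=\Hom_\KK(M,X)^\g$$
is exact, and $M$ is a projective $\Lambda$-module. The nilpotent ideal
$\fn\Lambda$ is then a direct summand of $\Lambda$ and must be zero. Thus,
$u(L)/\fn$ and $u(L)$ have the same rank over $u(A)$. Since $\fn$ is
torsion-free, $\fn=0$. $\Box$

\section{Toral elements}

\subsection{Brauer characters}

\subsubsection{Definition}
Let $S=\Spec O$ be a smooth connected affine variety and $\g$ be a restricted
Lie algebra over $O$, free of finite rank. The equation $t^{[p]}=t$ defines
an affine $S$-scheme $\TT(\g)$.

This scheme is smooth over $S$. Indeed, let $t$ be a point of $\g$ over a
ring, toral modulo a square-zero ideal. The element $e=t^{[p]}-t$ commutes
with $t$ and satisfies $e^{[p]}=0$. Hence $t+e$ is a toral element with the
same reduction.

Since $O$ is regular, $G_0(u(\g))$ is also the Grothendieck group of the
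restricted modules $M$ that are finitely generated and projective over $O$.
The tautological toral element splits the pull-back of such $M$ to $\TT(\g)$
into eigenbundles $M_i$, $i\in\FF_p$. We define {\em the Brauer character}
$$\beta:G_0(u(\g))_\CC\to K_0(\TT(\g))_\CC,\qquad
[M]\mapsto\sum_{i\in\FF_p}\zeta^i[M_i].$$

\subsubsection{The decomposition theorem} \label{vvthm}
We need the Main Theorem of \cite{vv} in the following case. Let
$\Gamma=GL_n$ act on a smooth affine variety $X$ so that all stabilizers are
infinitesimal of height at most one. For a homomorphism
$\rho:\mu_p\to\Gamma$, let $X^\rho$ be the fixed point scheme and
$\Gamma_\rho$ be the centralizer. Let $K_0(X^\rho,\Gamma_\rho)_{\rm geom}$ be
obtained from the equivariant Grothendieck ring by inverting all virtual
representations of $\Gamma_\rho$ of non-zero rank. Then the map
\begin{equation}
K_0(X,\Gamma)_\CC\to\prod_\rho K_0(X^\rho,\Gamma_\rho)_{\rm geom}\otimes_\QQ\CC,
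\qquad [E]\mapsto\Big(\sum_i\zeta^i\big[(E|_{X^\rho})_i\big]\Big)_\rho,
\label{vv}
\end{equation}
is bijective. Here $\rho$ runs over all conjugacy classes of homomorphisms,
and the subscript $i$ denotes the weight under $\mu_p$.

In \cite{vv} the product is taken over the subgroups $\sigma=\rho(\mu_p)$,
with cyclotomic coefficients and with invariants under the normalizer of
$\sigma$. For $\sigma\neq1$, the cyclotomic ring splits over $\CC$ into
factors indexed by the isomorphisms $\mu_p\to\sigma$. The normalizer modulo
the centralizer permutes them freely, which gives the form (\ref{vv}).

\subsubsection{Proposition} \label{brauer}
The Brauer character $\beta$ is bijective.

\subsubsection{Proof}
Let $G=\Spec u(\g)^\ast$ be the height one group scheme over $S$ with Lie
algebra $\g$. Its representations are the restricted $\g$-modules, and
$\TT=\TT(\g)$ is the scheme of homomorphisms $\mu_p\to G$. The regular
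representation $\OO(G)$ embeds $G$ in $\Gamma\times S$, where $\Gamma=GL_n$.
The quotient $X=(\Gamma\times S)/G$ is affine. It is smooth because it has a
smooth faithfully flat cover. The stabilizers in $\Gamma$ are conjugate to
the fibers of $G$, and $K_0(X,\Gamma)=G_0(u(\g))$.

The scheme $\Gamma\times\TT$ carries commuting free actions of $\Gamma$ and
$G$. Its quotient by $\Gamma$ is $\TT$. The map $(g,t)\mapsto(gG,gtg^{-1})$
identifies its quotient by $G$ with the scheme of pairs formed by a point of
$X$ and a homomorphism from $\mu_p$ to its stabilizer. The latter scheme is
$\coprod_\rho\Gamma\times^{\Gamma_\rho}X^\rho$. Hence
$$K_0(\TT,G)=\prod_\rho K_0(X^\rho,\Gamma_\rho).$$
Under this identification, the standard representations of the groups
$\Gamma_\rho$ correspond to the equivariant bundle $\OO_\TT\otimes\OO(G)$.

A class of nowhere vanishing rank is invertible in $K_0(\TT)_\QQ$. So
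forgetting the $G$-action defines a map
$$q:\prod_\rho K_0(X^\rho,\Gamma_\rho)_{\rm geom}\to K_0(\TT)_\QQ,$$
and $\beta$ is the composition of (\ref{vv}) with $q$. It remains to show
that $q$ is bijective.

Forgetting the action and then inducing back to $G$ is the same as tensoring
with $\OO(G)$. This class has been inverted, so $q$ is injective. Since $G$
has height at most one, the absolute Frobenius morphism $F:\TT\to\TT$ is
$G$-invariant. Thus, $F^\ast E$ is equivariant for every vector bundle $E$.
On $K_0(\TT)_\QQ$ the map $F^\ast$ is the Adams operation $\psi^p$, which is
bijective. So $q$ is surjective. $\Box$

\subsection{Central extensions}
For the rest of Section 3, we fix a $\Delta$-pair $(N,A)$ and put $O=u(A)$,
$S=\Spec O$.

\subsubsection{Definition} \label{negligible}
Let $\KK c$ be the one dimensional restricted Lie algebra with $c^{[p]}=c$.
For a character $\lambda$ of $A$, consider the finite dimensional restricted
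Lie algebra
$$N_\lambda=(N\oplus\KK c)/\{a-\lambda(a)c\mid a\in A\}.$$
The map $N\to N_\lambda$ induces a morphism
$\theta_\lambda:\TT(N)\to\TT(N_\lambda)$. It is a closed embedding because
its composition with the projection to $\TT(\fl)$ is one. We call a cycle $z$
on $\TT(N)$ {\em negligible} if
$$\theta_{\lambda\ast}z=0\ \mbox{ in }\ CH(\TT(N_\lambda))_\QQ
\ \mbox{ for all }\lambda.$$

\subsubsection{The universal family}
As a Lie algebra, $N_\lambda=\fl\oplus\KK c$. Its $p$-map is
\begin{equation}
(l+\alpha c)^{[p]}=l^{(p)}+\big(\lambda(\varphi(l))+\alpha^p\big)c. \label{ext}
\end{equation}
This is the central extension attached in \cite{mr} to the $p$-character
$(\lambda\varphi)^{1/p}$. We use all these extensions at once. Reading
$\varphi(l)$ as a function on $S$, formula (\ref{ext}) defines a restricted
Lie algebra $\g=(\fl\otimes O)\oplus Oc$ over $O$ with fibers $N_\lambda$. As
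in \cite{mr}, its restricted enveloping algebra is a product of $p$ algebras,
indexed by the value $\eta\in\FF_p$ of $c$. The factors with $\eta=1$ are
$$u(\g)/(c-1)=u(N),\qquad u(N_\lambda)/(c-1)=u_\lambda.$$

The variety
$$\TT(\g)=\{(t,\alpha,\lambda)\in\TT(\fl)\times{\mathbb A}^1\times S\mid
\alpha-\alpha^p=\lambda(\varphi(t))\}$$
is an Artin--Schreier cover of $\TT(\fl)\times S$. Its Galois group is
generated by $\tau:\alpha\mapsto\alpha+1$. A superscript $\zeta$ will denote
the $\zeta$-eigenspace of $\tau^\ast$, and also the projection of a class to it.

If $c$ acts on $M$ by $\eta$ then $\tau^\ast M_i=M_{i-\eta}$, so
$\tau^\ast\beta[M]=\zeta^\eta\beta[M]$. The varieties involved are smooth, so
$K_0=G_0$ for them. Proposition~\ref{brauer} now gives isomorphisms
\begin{equation}
\beta:G_0(u(N))_\CC\cong G_0(\TT(\g))_\CC^\zeta,\qquad
\beta:G_0(u_\lambda)_\CC\cong G_0(\TT(N_\lambda))_\CC^\zeta. \label{iso}
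\end{equation}
They commute with the specialization maps
$$\operatorname{sp}_\lambda[M]=\sum_i(-1)^i\,
[\operatorname{Tor}_i^O(M,O/\fm_\lambda)],$$
defined for both modules and sheaves. Indeed, for an $O$-projective module
and for its eigenbundles, specialization is restriction to the fiber.

\subsubsection{Lemma} \label{induction}
Let $j:\TT(N)\times S\to\TT(\g)$ be the closed embedding with fibers
$\theta_\lambda$. Then the map
$$\gamma:G_0(\TT(N))_\CC\to G_0(\TT(\g))_\CC^\zeta,\qquad
[E]\mapsto[j_\ast(E\boxtimes\OO_S)]^\zeta,$$
is surjective.

\subsubsection{Proof}
Consider the projection $\TT(\g)\to\TT(\fl)$. The preimage of the closed
subvariety $\TT(N)$ is the disjoint union of the $p$ translates of the image
of $j$. Since $S$ is an affine space, $G_0(\TT(N)\times S)=G_0(\TT(N))$. By
the localization sequence and Noetherian induction, it suffices to prove that
$G_0(Y)_\CC^\zeta=0$, where $Y$ is the fiber over any scheme-theoretic point
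$t$ of $\TT(\fl)\setminus\TT(N)$. Algebraic extension of the ground field is
injective on $G_0(Y)_\CC$. So we may work over an algebraic closure $\Omega$
of the residue field of $t$.

The element $\varphi(t)\in A\otimes\Omega$ is an additive polynomial on
$S_\Omega$. Hence $Y$, defined by $\alpha-\alpha^p=\varphi(t)$, is a closed
subgroup of ${\mathbb G}_a\times S_\Omega$. It is \'etale of degree $p$ over
$S_\Omega$. If $Y$ were disconnected, its identity component would be the
graph of an additive polynomial $a\in A\otimes\Omega$. Then
$a-a^{[p]}=\varphi(t)$, and $t+a$ would be toral by (\ref{pmap}). This
contradicts the choice of $t$. Thus, $Y$ is a smooth connected unipotent
group, hence an affine space. The group $G_0(Y)$ is generated by the class of
$\OO_Y$, which is fixed by $\tau$. $\Box$

\subsection{Minimal primes}

\subsubsection{Lemma} \label{special}
The kernel of the surjection $G_0(u(N))_\CC\to G_0(Q)_\CC$ is the
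intersection of the kernels of all $\operatorname{sp}_\lambda$.

\subsubsection{Proof}
First, each $\operatorname{sp}_\lambda$ factors through $G_0(Q)$, by the
usual construction of a decomposition map. Let $\widehat O$ be the completion
of $O$ at $\lambda$. Take a primitive idempotent of $u_\lambda$ and lift it
to an idempotent $e$ of $u(N)\otimes_O\widehat O$. For an $O$-projective
module $M$, the multiplicity of the corresponding simple module in
$M/\fm_\lambda M$ is the rank of $e(M\otimes_O\widehat O)$. This rank is an
additive function of the $Q$-module $M\otimes_O\operatorname{Frac}O$.

Second, the induced map on $G_0(Q)_\CC$ is injective for a general $\lambda$.
Let $P_1,\dots,P_s$ be the minimal primes of $u(N)$. The modules
$M_i=u(N)/P_i$ give a basis of $G_0(Q)_\CC$. For $i\neq k$, the ideal
$P_i+P_k$ contains a non-zero element of $O$. Choose $\lambda$ so that none of
these elements vanishes at $\lambda$ and all $M_i$ are locally free at
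$\lambda$. The fibers $M_i/\fm_\lambda M_i$ are non-zero, and no two of them
have a common composition factor. So their classes are linearly
independent. $\Box$

\subsubsection{Theorem} \label{count}
The number of minimal primes of $u(N)$ is equal to the dimension of the
quotient of $CH(\TT(N))_\QQ$ by the negligible cycles.

\subsubsection{Proof}
Combining Lemma~\ref{induction} with (\ref{iso}), we get a surjection
\begin{equation}
G_0(\TT(N))_\CC\stackrel{\beta^{-1}\gamma}{\longrightarrow}
G_0(u(N))_\CC\longrightarrow G_0(Q)_\CC. \label{onto}
\end{equation}
The dimension of the target is the number of minimal primes. The sheaf
$j_\ast(E\boxtimes\OO_S)$ is flat over $S$ with fibers
$\theta_{\lambda\ast}E$, so
$\operatorname{sp}_\lambda\gamma(z)=(\theta_{\lambda\ast}z)^\zeta$. By
Lemma~\ref{special}, a class $z$ lies in the kernel of (\ref{onto}) if and
only if $(\theta_{\lambda\ast}z)^\zeta=0$ for all $\lambda$.

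We claim that this condition implies $\theta_{\lambda\ast}z=0$ for all
$\lambda$. For $0\neq\eta\in\FF_p$, there is an isomorphism
$N_\lambda\to N_{\eta\lambda}$ that is compatible with the maps from $N$ and
sends $c$ to $\eta c$. It carries $\tau$ to $\tau^\eta$. Hence the component
of $\theta_{\lambda\ast}z$ with eigenvalue $\zeta^\eta$ vanishes too, and
$\theta_{\lambda\ast}z$ is $\tau$-invariant. An invariant class is determined
by its direct image on $\TT(\fl)$. For $\theta_{\lambda\ast}z$ this direct
image does not depend on $\lambda$. Finally,
$\TT(N_0)=\TT(\fl)\times\FF_p$, and $\theta_{0\ast}z$ is an invariant class
supported on one sheet. So it is zero, and the claim follows.

The Riemann--Roch theorem gives isomorphisms $G_0(Y)_\QQ\cong CH(Y)_\QQ$ for
all varieties $Y$, commuting with proper direct images \cite[\S18.3]{ful}.
They identify the kernel of (\ref{onto}) with the complex span of the
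negligible cycles. $\Box$

\section{Prime and semiprime algebras}
We return to an arbitrary restricted Lie algebra $L$.

\subsection{The analogue of Passman's theorem}

\subsubsection{Theorem} \label{semiprime}
The algebra $u(L)$ is semiprime if and only if every $\Delta$-pair $(N,A)$
of $L$ satisfies the following condition.
\begin{itemize}
\item[(S)] There is a character $\lambda$ of $A$ such that
$\lambda(A\cap K_x)\neq0$ for every non-zero $x\in N$ with $x^{[p]}=0$.
\end{itemize}

\subsubsection{Proof}
By Proposition~\ref{control}, it suffices to show that (S) holds for a given
pair if and only if $u(N)$ is $L$-semiprime. Form the pair $(L',A')$ of
\ref{absorb}. By Lemma~\ref{smash} and Theorem~\ref{central}, $u(N)$ is
$L$-semiprime if and only if $(L',A')$ satisfies (S) as a pair of $L'$.

We have $\NN(L')=\NN(N)$. The subalgebra $K_x$ depends only on $x$, $N$, and
the set of derivations induced on $N$, so it is the same for $L$ and $L'$.
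Since $K_x\subseteq N$, we have $A'\cap K_x=A\cap K_x$. Every character of
$A$ extends to $A'$. Thus, the conditions (S) for the two pairs are
equivalent. $\Box$

\subsection{The analogue of Connell's theorem}

\subsubsection{Theorem} \label{prime}
The algebra $u(L)$ is prime if and only if every $\Delta$-pair $(N,A)$ of $L$
satisfies (S) and the following condition.
\begin{itemize}
\item[(P)] Every irreducible closed subvariety of $\TT(N)\setminus\{0\}$ is
negligible.
\end{itemize}

\subsubsection{Proof}
By Proposition~\ref{control}, Lemma~\ref{unique}, and Theorem~\ref{semiprime},
we only need to show that (P) holds if and only if $u(N)$ has one minimal
prime. The differential of $t\mapsto t^{[p]}-t$ at zero is $-1$. So zero is an
isolated point of each $\TT(N_\lambda)$ and of $\TT(N)$. Therefore, the space
of cycles modulo negligible ones is the direct sum of the line spanned by the
point $0$ and the image of $CH(\TT(N)\setminus\{0\})_\QQ$. Now apply
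Theorem~\ref{count}. $\Box$

\subsubsection{Corollary} \label{notoral}
If $\Delta(L)$ has no non-zero toral elements then $u(L)$ is prime if and
only if it is semiprime. In particular, condition (S) alone decides primeness
for restricted Lie algebras graded by the positive integers.

\subsubsection{}
The proofs treat one pair at a time. So it is enough to test (S) and (P) on a
family of pairs such that every finite subset of $\Delta$ lies in one of the
ideals $N$. A single pair suffices if $\Delta$ is finitely generated as a
restricted ideal. For a finite dimensional $L$, the pair $(L,0)$ satisfies
(S) if and only if $\NN(L)=0$, that is, $L$ is a torus. This is Hochschild's
theorem \cite{hoc}.

\section{Concluding remarks}

\subsection{Examples}

\subsubsection{Algebras of class two}
Let $p>2$, and let $b:\Lambda^2V\to W$ be a linear map of finite dimensional
spaces. Let $Z$ be the free abelian restricted Lie algebra on a basis of $W$.
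Put $L=V\oplus Z$ with
$$[v+z,v'+z']=b(v,v'),\qquad (v+z)^{[p]}=z^{[p]}.$$
Then $(L,Z^{[p]})$ is a $\Delta$-pair. Characters of $Z^{[p]}$ extend
uniquely to $Z$ and correspond to linear forms $\lambda$ on $W$. We have
$\TT(L)=0$ and $\NN(L)=V$, and $K_v$ is generated by $b(v,V)$. Thus, $v$ is
$\lambda$-singular if and only if it lies in the radical of $\lambda b$.

It follows that $u(L)$ is prime if some form $\lambda b$ is non-degenerate,
and is not semiprime otherwise. This is parallel to Bell's determinant
condition \cite{bel}. For $\dim V=3$ and $b$ an isomorphism, $u(L)$ is not
semiprime, although $L$ has no non-zero finite dimensional restricted ideals.

\subsubsection{Quotients of $U(\gl_n)$}
Let $V$ be a subspace of $\gl_n$. Choose a $p$-semilinear map
$\varphi:\gl_n\to A$ that annihilates $V$ and sends a basis of a complement
to the free generators of $A$. Formula (\ref{pmap}) defines a restricted Lie
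algebra $L=\gl_n\oplus A$ with
$$u(L)=U(\gl_n)/(\xi(v)\mid v\in V).$$
An element of $L$ outside $V$ generates an infinite dimensional restricted
subalgebra. So $\NN(L)$, $\TT(L)$, and all finite dimensional restricted
ideals lie in $V$.

For $x\in\NN(L)$, the space $B_x$ is closed under matrix multiplication. The
computation of Lemma~\ref{identity}, performed with matrices, gives
$P_x(y)\in B_x+\varphi([y,x])$. Hence $K_x$ is the direct sum of $B_x$ and
the restricted subalgebra generated by $\varphi([x,\gl_n])$. Using the trace
form, we conclude that $u(L)$ is semiprime if and only if some matrix in
$V^\perp$ commutes with no non-zero $x\in V$ satisfying $x^p=0$. This agrees
with the description of support varieties in \cite{pre}.

\subsubsection{Condition (P) is needed}
In the last example, take $n=2$ and $V=\{v\mid v_{11}=0\}$. This subspace
contains no non-zero Lie ideal, so $L$ has no non-zero finite dimensional
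restricted ideals. The matrix $E_{11}\in V^\perp$ commutes with no non-zero
nilpotent matrix. Hence $u(L)$ is semiprime.

The variety $\TT(L)$ contains the line $\{E_{22}+sE_{12}\mid s\in\KK\}$. The
idempotents of rank one form a component of $\TT(\gl_2)$, isomorphic to the
complement of the diagonal in ${\mathbb P}^1\times{\mathbb P}^1$. Our line is
a fiber of one of the projections to ${\mathbb P}^1$. So it generates the
divisor class group, which is infinite cyclic. Taking $\lambda=0$, we see that
the line is not negligible. Thus, $u(L)$ is not prime.

\subsection{Other ground fields} \label{perfect}

\subsubsection{Proposition}
Theorems \ref{semiprime} and \ref{prime} hold over any perfect field $\KK$
with the following reading. In (S), the elements $x$, the subalgebras $K_x$,
and the character $\lambda$ are taken over the algebraic closure $\bar\KK$.
In (P), the subvarieties are defined and irreducible over $\KK$, and
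negligibility is tested over $\bar\KK$.

\subsubsection{Proof}
Lemma~\ref{pairs}, Proposition~\ref{control}, and Lemma~\ref{unique} hold over
$\KK$ with the same proofs. Fix a pair $(N,A)$. The largest nilpotent
$L$-stable ideal of $u(N)\otimes\bar\KK$ is stable under the Galois group, so
it is defined over $\KK$. Hence $L$-semiprimeness is unchanged by the
extension of scalars, and it is equivalent to (S).

The minimal primes of $u(N)$ correspond to the Galois orbits of simple
$Q\otimes\bar\KK$-modules. So their number is the dimension of the invariants
in $G_0(Q\otimes\bar\KK)_\CC$. The surjection (\ref{onto}) over $\bar\KK$ is
Galois equivariant, because the maps $j$, $\tau$ and the tautological toral
element are defined over $\KK$. All orbits are finite, so it remains
surjective on invariants. The invariant classes on $\TT(N)$ are spanned by
the subvarieties defined over $\KK$. We finish as in the proof of
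Theorem~\ref{prime}. $\Box$

\subsubsection{Question}
What are the criteria over an imperfect field? Our arguments do not cover
this case, and semiprimeness is no longer preserved by extension of scalars.
For instance, if $a\in\KK$ is not a $p$-th power then the restricted
enveloping algebra $\KK[x,y]/(x^p-ay^p)$ is a domain that acquires nilpotent
elements over $\bar\KK$.

\begin{thebibliography}{99}

\bibitem{af} G. Almkvist, R. Fossum, {\em Decomposition of exterior and
symmetric powers of indecomposable ${\mathbb Z}/p{\mathbb Z}$-modules in
characteristic $p$ and relations to invariants}, Lecture Notes in Math.
{\bf 641}, Springer, Berlin, 1978, 1--111.

\bibitem{bel} A. D. Bell, {\em A criterion for primeness of enveloping
algebras of Lie superalgebras}, J. Pure Appl. Algebra {\bf 69} (1990), 111--120.

\bibitem{ber} J. Bergen, {\em Semisimplicity of restricted enveloping algebras
of Lie superalgebras}, Pacific J. Math. {\bf 162} (1994), 1--11.

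\bibitem{bp1} J. Bergen, D. S. Passman, {\em Delta methods in enveloping
rings}, J. Algebra {\bf 133} (1990), 277--312.

\bibitem{bp2} J. Bergen, D. S. Passman, {\em Delta methods in enveloping
algebras of Lie superalgebras}, Trans. Amer. Math. Soc. {\bf 334} (1992),
259--280.

\bibitem{bp3} J. Bergen, D. S. Passman, {\em Delta methods in enveloping
rings II}, J. Algebra {\bf 156} (1993), 494--534.

\bibitem{con} I. G. Connell, {\em On the group ring}, Canad. J. Math.
{\bf 15} (1963), 650--685.

\bibitem{eti} P. Etingof, {\em Koszul duality and the PBW theorem in symmetric
tensor categories in positive characteristic}, Adv. Math. {\bf 327} (2018),
128--160.

\bibitem{fp} E. M. Friedlander, B. J. Parshall, {\em Support varieties for
restricted Lie algebras}, Invent. Math. {\bf 86} (1986), 553--562.

\bibitem{ful} W. Fulton, {\em Intersection Theory}, second edition, Springer,
Berlin, 1998.

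\bibitem{hoc} G. Hochschild, {\em Representations of restricted Lie algebras
of characteristic $p$}, Proc. Amer. Math. Soc. {\bf 5} (1954), 603--605.

\bibitem{mr} I. Mirkovi\'c, D. Rumynin, {\em Geometric representation theory
of restricted Lie algebras}, Transform. Groups {\bf 6} (2001), 175--191.

\bibitem{moo} J. A. Moody, {\em Brauer induction for $G_0$ of certain infinite
groups}, J. Algebra {\bf 122} (1989), 1--14.

\bibitem{pas} D. S. Passman, {\em Nil ideals in group rings}, Michigan Math.
J. {\bf 9} (1962), 375--384.

\bibitem{pre} A. Premet, {\em Complexity of Lie algebra representations and
nilpotent elements of the stabilizers of linear forms}, Math. Z. {\bf 228}
(1998), 255--282.

\bibitem{ps} A. Premet, S. Skryabin, {\em Representations of restricted Lie
algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew.
Math. {\bf 507} (1999), 189--218.

\bibitem{shi} Y. Shi, {\em Simple modules of restricted Lie algebras},
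arXiv:2612.08351.

\bibitem{sfb} A. Suslin, E. M. Friedlander, C. P. Bendel, {\em Support
varieties for infinitesimal group schemes}, J. Amer. Math. Soc. {\bf 10}
(1997), 729--759.

\bibitem{vv} G. Vezzosi, A. Vistoli, {\em Higher algebraic $K$-theory of group
actions with finite stabilizers}, Duke Math. J. {\bf 113} (2002), 1--55.

\end{thebibliography}
\end{document}
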